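\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\skel}{Skel}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}

\title{Every graph becomes 4-polytopal after adding universal vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every graph $G$ and all sufficiently large $n$, the join $G+K_n$ is the graph of a simplicial $4$-polytope. Perles showed that this join is polytopal in some dimension depending on $G$, and Kalai asked for the least such dimension and whether it is bounded. Our construction works in every dimension $d\geq 4$ and uses two new vertices for each missing edge of $G$. We then show that the $k$-skeleton of any simplicial complex, after taking the join with a large simplex, is the $k$-skeleton of a simplicial polytope whose dimension depends only on $k$.
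\end{abstract}

\section{Introduction}
Deciding which graphs are graphs of convex polytopes is one of the oldest problems of polytope theory. In dimension three the answer is given by Steinitz's theorem: these are the $3$-connected planar graphs. In higher dimensions several necessary conditions are known, such as Balinski's theorem that the graph of a $d$-polytope is $d$-connected, but there is no characterization; see \cite{G}, \cite{K} and \cite{PPS}. The situation changes already in dimension four, where the cyclic polytopes realize all complete graphs with at least five vertices. One may therefore ask how freely the missing edges of an almost complete polytopal graph can be chosen.

To make this precise, let $G+K_n$ be the graph obtained from $G$ by adding $n$ \emph{universal} vertices, that is, vertices adjacent to all other vertices, old and new. The graphs $G$ and $G+K_n$ have the same missing edges. The following unpublished result of Perles is recorded in Kalai's survey \cite{K}.

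\begin{theorem}\label{thm: Perles}
For every graph $G$ there are integers $n$ and $d$ such that $G+K_n$ is the graph of a $d$-polytope.
\end{theorem}

Kalai notes there that the statement extends to skeleta of higher dimension. He also raises two questions: what is the least possible $d$, and can $d$ be bounded independently of $G$? As far as we know, both have remained open. The difficulty is that the added vertices have to be universal. It is easy to destroy an edge of a cyclic polytope by a stellar subdivision, but the new vertex is then adjacent only to the vertices in the star of that edge.

In this paper we answer both questions. We show that $d=4$ works for every graph, and so does every larger $d$. The polytope can be chosen simplicial, and two new vertices for each missing edge suffice once $G$ has more than $d$ vertices. The dimension is optimal, since graphs of $3$-polytopes are planar. A counting argument shows that, over a wide range of densities, the number of new vertices is optimal up to a constant factor. We also show that the dimension can be bounded for $k$-skeleta: there, $d=2(k+1)(k+2)$ works for every simplicial complex. For $k\geq 2$ we do not determine the least dimension.

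Our strategy is to postpone the deletion of edges until the last step. We start with points on the moment curve. For each missing edge $\{x,y\}$ of $G$ we add two points very close to $x$, in such a way that the four points span a quadrilateral $2$-face with diagonal $\{x,y\}$. This diagonal is no longer an edge, but it still lies on the boundary. Points added later near $x$ can therefore still be joined to $y$. At the end, one small perturbation turns the other diagonal of every quadrilateral into an edge. Placing new points near a flag of faces at rapidly decreasing distances is the idea behind Shemer's sewing construction \cite{Sh} and Padrol's lexicographic constructions \cite{P}. We certify faces by nonnegative polynomials, as in the classical treatment of cyclic polytopes \cite{Ga} and in the work of Kalai and Wigderson \cite{KW}.

Section 2 reviews the necessary background on complexes and polytopes. Section 3 contains three lemmas that turn a degenerate point configuration into a simplicial polytope with a prescribed skeleton. We apply them to graphs in Section 4 and to higher skeleta in Section 5; the main results are Theorems \ref{thm: graphs} and \ref{thm: skeleta}.

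\section{Preliminaries}
\subsection{Complexes and polytopes}
All graphs and simplicial complexes are finite, and graphs are simple. A \emph{missing face} of a simplicial complex $\Delta$ is an inclusion-minimal set of vertices that is not a face. A missing face with two elements is a \emph{missing edge}. We write $\skel_k(\Delta)$ for the complex of faces of dimension at most $k$, and $\sigma^{n-1}$ for the simplex on $n$ vertices. The \emph{join} $\Delta*\sigma^{n-1}$ consists of all unions of a face of $\Delta$ with a set of vertices of $\sigma^{n-1}$. It has the same missing faces as $\Delta$.

The proper faces of a simplicial polytope form a simplicial complex, and the $k$-skeleton of the polytope means the $k$-skeleton of this complex. A graph is \emph{$d$-polytopal} if it is isomorphic to the graph of a $d$-polytope. We will use the standard fact behind the simplex method: if a vertex of a polytope does not minimize an affine function, then it has a neighbor at which the function is smaller. We refer to \cite{G} for the basic theory.

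The following bound is due to Goodman and Pollack \cite{GP} for simplicial polytopes and to Alon \cite{A} in general. We need it only for Proposition \ref{prop: lower bound}.

\begin{theorem}\label{thm: counting}
For every $d$ there is a constant $C$ such that, for all $\nu$, there are at most $\nu^{C\nu}$ combinatorial types of $d$-polytopes with $\nu$ labeled vertices.
\end{theorem}

\subsection{Points as linear functionals}\label{sec: functionals}
Let $\mathcal F$ be a real vector space of functions that contains the constant function $1$ and has dimension $d+1$. Then
\[E(\mathcal F)=\{A\in\mathcal F^*: A(1)=1\}\]
is an affine space of dimension $d$. The affine functions on it are exactly the maps $A\mapsto A(p)$ with $p\in\mathcal F$. If $A\in\mathcal F^*$ and $A(1)>0$, we call $A/A(1)$ the \emph{normalization} of $A$. Normalizing does not change the sign of any value $A(p)$.

Suppose that $\mathcal F=\R[t]_{\leq d}$ is the space of polynomials of degree at most $d$. We identify $u\in\R$ with the functional $p\mapsto p(u)$. These functionals form the \emph{moment curve} in $E(\mathcal F)$, and any $d+1$ of them are affinely independent. The \emph{jet} of $p$ at $u$ is the pair $(p(u),p'(u))$.

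\section{Perturbations of point configurations}
A \emph{configuration} is a finite family $\A$ of labeled points in $\R^d$. We consider two ways in which a hyperplane can single out a part of it.

\begin{definition}
A subset $S$ of a configuration $\A$ is \emph{exposed} if some affine function is zero on $S$ and positive on $\A\setminus S$. It is \emph{cut off} if some affine function is nonpositive on $S$ and positive on $\A\setminus S$.
\end{definition}

The second property is easier to verify, since it involves no equations. For pairs of vertices it implies the first.

\begin{lemma}\label{lm: cut off}
Assume that every point of $\A$ is cut off. Then the points of $\A$ are distinct, each of them is exposed, and every pair that is cut off is exposed.
\end{lemma}
\begin{proof}
A point that is cut off is the unique minimizer of an affine function on $\A$. Hence the points are distinct and exposed, and they are the vertices of $\conv(\A)$. Suppose that $f$ cuts off $\{A,B\}$ and that $f(A)\geq f(B)$. If $f(A)=f(B)$, then $f-f(A)$ exposes the pair. Otherwise $A$ has a neighbor at which $f$ is smaller, and this neighbor can only be $B$. So $\{A,B\}$ is an edge. This edge contains no other point of $\A$, because all points of $\A$ are vertices.
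\end{proof}

The next lemma reduces our task to finding a configuration that need not be in general position.

\begin{lemma}\label{lm: stability}
Let $\A$ be a configuration in $\R^d$.
\begin{enumerate}
\item If $S\subseteq\A$ is affinely independent and exposed, then the same holds in every configuration sufficiently close to $\A$.
\item If $F\subseteq \A$ and $\conv(F)$ meets the interior of $\conv(\A)$, then the same holds in every configuration sufficiently close to $\A$.
\item Assume that $\A$ has at least $d+1$ points, and let $\Gamma$ be a simplicial complex with vertex set $\A$ and of dimension at most $k<d$. Suppose that every nonempty face of $\Gamma$ is affinely independent and exposed, and that the convex hull of every missing face of $\Gamma$ of dimension at most $k$ meets the interior of $\conv(\A)$. Then $\Gamma$ is the $k$-skeleton of a simplicial $d$-polytope.
\end{enumerate}
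\end{lemma}
\begin{proof}
For part 1, let $f$ expose $S$, and extend $S$ to an affine basis of $\R^d$ by a set $T$ of fixed points. If $S'$ is close to $S$, then $S'\cup T$ is again an affine basis. The affine function that vanishes on $S'$ and agrees with $f$ on $T$ is close to $f$, so it is positive at the remaining points.

For part 2, let $b\in\conv(F)$ be the center of a ball of radius $r>0$ contained in $\conv(\A)$. Move each point by less than $r/3$. Then the support function of the convex hull changes by less than $r/3$ on unit vectors, so the new convex hull contains the ball of radius $2r/3$ about $b$. The convex combination that defines $b$ moves by less than $r/3$ and remains in the interior of this ball.

For part 3, perturb $\A$ slightly into general position. Its convex hull is then a simplicial $d$-polytope $P$. By part 1, every face of $\Gamma$ is a face of $P$; in particular, all points are vertices. A set of at most $k+1$ vertices that is not in $\Gamma$ contains a missing face of $\Gamma$, so by part 2 it is not a face of $P$.
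\end{proof}

We create the missing faces by moving groups of points slightly outward.

\begin{lemma}\label{lm: push}
Let $V$ and $H$ be disjoint nonempty subsets of a configuration in $\R^d$. Assume that $V$ affinely spans $\R^d$, and let $\omega$ and $b$ be the barycenters of $V$ and $H$, respectively. If $H$ is translated by $\eta(b-\omega)$ with $\eta>0$, then $b$ lies in the interior of the convex hull of the new configuration.
\end{lemma}
\begin{proof}
The new barycenter of $H$ is $b'=b+\eta(b-\omega)$. Thus $b=(b'+\eta\omega)/(1+\eta)$, and $\omega$ is an interior point of $\conv(V)$.
\end{proof}

\section{From graphs to 4-polytopes}
The goal of this section is Theorem \ref{thm: graphs}. Fix $d\geq4$ and a graph $G$ with at least $d+1$ vertices, and identify its vertex set $V$ with a set of real numbers. List the missing edges of $G$ as $\{x_1,y_1\},\dots,\{x_m,y_m\}$, so that
\begin{equation}\label{eq: order}
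x_j>y_j\ \text{ for all } j,\qquad\text{and}\qquad x_1\leq x_2\leq\dots\leq x_m .
\end{equation}
Let $0<\eps<1$ and put $\eps_j=\eps^{10^j}$. Thus $\eps_i\leq\eps_j^{10}$ whenever $i>j$. For $1\leq j\leq m$ and a sign $s=\pm1$, define linear functionals on $\R[t]_{\leq d}$ by
\[X_j^s(p)=p(x_j)+s\eps_j\,p'(x_j),\qquad Y_j^s(p)=p(y_j)+s\eps_j\,p'(y_j),\qquad h_j^s=X_j^s+\eps_j^2\,Y_j^s.\]
Since $h_j^s(1)=1+\eps_j^2>0$, these functionals can be normalized. Let $\A$ be the configuration in $E(\R[t]_{\leq d})\cong\R^d$ that consists of $V$ and the normalizations of the $2m$ functionals $h_j^s$. When only signs matter, we do not distinguish $h_j^s$ from its normalization.

We call $h_j^+$ and $h_j^-$ \emph{twins}. They satisfy
\begin{equation}\label{eq: twins}
h_j^+(p)+h_j^-(p)=2p(x_j)+2\eps_j^2\,p(y_j),
\end{equation}
so the midpoint of their normalizations lies on the segment between the points $x_j$ and $y_j$ of the moment curve.

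\begin{definition}
The \emph{anchor} of $u\in V$ is $u$, and the anchor of $h_j^s$ is $x_j$. Let $A\in\A$ have anchor $u$. We say that $h_j^s$ is \emph{coarser} than $A$ if $x_j=u$ and either $A=u$ or $A=h_i^{\pm}$ with $i>j$. Finally, we assign to each point of $\A$ a pair of numbers:
\[J(u)=(0,0)\ \text{ for } u\in V,\qquad J(h_j^s)=\big(\tfrac12\eps_j^{3/2},\,-s\eps_j^{1/2}\big).\]
\end{definition}

In the arguments below, $p$ is a polynomial that depends on $\eps$ and converges to a polynomial $p_0$ as $\eps\to0$. All inequalities are asserted for sufficiently small $\eps$. We use only finitely many such families, so a single value of $\eps$ works for all of them. Note that
\begin{equation}\label{eq: limits}
A(p)\to p_0(u)\ \text{ if $A$ has anchor $u$},\qquad\text{and}\qquad Y_j^s(p)\to p_0(y_j).
\end{equation}
The next lemma shows that the jet $J(A)$ separates $A$ from the other points with the same anchor, provided that the values $Y_j^s(p)$ are not too small.

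\begin{lemma}\label{lm: one anchor}
Let $A\in\A$ have anchor $u$, and assume that the jet of $p$ at $u$ is $J(A)$.
\begin{enumerate}
\item We have $A(p)\leq0$.
\item If $B\neq A$ has anchor $u$ and is not coarser than $A$, then $B(p)>0$.
\item If $h_j^s$ is coarser than $A$, then $|X_j^s(p)|\leq2\eps_j^6$. In particular, $h_j^s(p)>0$ whenever $Y_j^s(p)\geq\eps_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A=u$, then $A(p)=0$, every other point with anchor $u$ is coarser than $A$, and $X_j^s(p)=0$ whenever $x_j=u$. So let $A=h_i^r$. Then $p(u)>0$, and for every $j$ with $x_j=u$ we have
\[X_j^s(p)=\tfrac12\eps_i^{3/2}-rs\,\eps_j\eps_i^{1/2}.\]
For $j=i$ this equals $-\frac12\eps_i^{3/2}$ if $s=r$, and $\frac32\eps_i^{3/2}$ if $s=-r$. For $j>i$ it is at least $\frac14\eps_i^{3/2}$. In all of these cases $\eps_j^2Y_j^s(p)=O(\eps_i^2)$, so $h_j^s(p)$ has the sign of $X_j^s(p)$. This proves parts 1 and 2.

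For $j<i$ we get $|X_j^s(p)|\leq\frac12\eps_j^{15}+\eps_j^6\leq2\eps_j^6$. If moreover $Y_j^s(p)\geq\eps_j$, then $h_j^s(p)\geq\eps_j^3-2\eps_j^6>0$.
\end{proof}

\begin{proposition}\label{prop: degenerate}
For sufficiently small $\eps$, the configuration $\A$ has the following properties.
\begin{enumerate}
\item Every point is cut off.
\item Every pair of points is cut off, except possibly the pairs $\{x_j,y_j\}$ and $\{h_j^+,h_j^-\}$.
\item For every $j$, the polynomial $(t-x_j)^2(t-y_j)^2$ exposes $\{x_j,y_j,h_j^+,h_j^-\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For part 1, let $A$ have anchor $u$ and let $p$ be the monic quadratic whose jet at $u$ is $J(A)$. Then $p_0=(t-u)^2$. By \eqref{eq: limits}, $p$ is positive at all points with another anchor, and $Y_j^s(p)\geq\eps_j$ whenever $x_j=u$. Hence $p$ cuts off $A$ by Lemma \ref{lm: one anchor}.

For parts 2 and 3 we use quartics. Given $u>v$ in $V$ and $\alpha,\beta\in\R^2$, Hermite interpolation provides a unique monic quartic $p$ with jet $\alpha$ at $u$ and jet $\beta$ at $v$. In each case below $\alpha$ and $\beta$ tend to zero with $\eps$, so that $p_0=(t-u)^2(t-v)^2$. If $\{u,v\}$ is a missing edge of $G$, we denote its index by $f$. The following facts hold in all cases, by \eqref{eq: order} and \eqref{eq: limits}.
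\begin{enumerate}
\item[(a)] The polynomial $p$ is positive at every point whose anchor is neither $u$ nor $v$.
\item[(b)] If $x_j=u$ and $y_j\neq v$, then $Y_j^s(p)\geq\eps_j$.
\item[(c)] If $x_g=v$, then $y_g<v<u$, and hence $Y_g^s(p)\geq\eps_g$. Moreover, $g<f$ if $f$ is defined.
\end{enumerate}
Let $\{A,B\}$ be a pair as in part 2. We distinguish three cases.

\smallskip
{\bf Case 1:} $A$ has anchor $u$ and $B$ has anchor $v<u$. If $B=v$, assume in addition that no point $h_j^s$ with $y_j=v$ is coarser than $A$. Take $\alpha=J(A)$ and $\beta=J(B)$. We apply Lemma \ref{lm: one anchor} at both $u$ and $v$, together with (a)--(c). It follows that $p$ is nonpositive at $A$ and $B$ and positive at all other points, except possibly at $h_f^{\pm}$ when $f$ is defined and these points are coarser than $A$. In that situation our assumption gives $B=h_g^r$ for some $g$ and $r$, and $g<f$ by (c). Therefore
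\[Y_f^s(p)\geq\tfrac12\eps_g^{3/2}-\eps_f\eps_g^{1/2}\geq\eps_f ,\]
and $h_f^s(p)>0$ by part 3 of Lemma \ref{lm: one anchor}.

\smallskip
{\bf Case 2:} $A$ has anchor $u$, $B=v<u$, the index $f$ is defined, and $h_f^\pm$ are coarser than $A$. Since $\{A,B\}\neq\{x_f,y_f\}$, we have $A=h_i^r$ with $i>f$. Take
\[\alpha=J(A),\qquad\beta=\big(0,\ r\eps_i^{1/2}\eps_f^{-2}\big),\]
and note that $|p'(v)|\leq\eps_f^3$. We have chosen $p'(v)$ so that the two derivative terms of $h_f^s$ cancel:
\[h_f^s(p)=p(u)+s\big(\eps_fp'(u)+\eps_f^3p'(v)\big)=p(u)>0 .\]
By Lemma \ref{lm: one anchor} and (b), $A(p)\leq0$ and $p$ is positive at the remaining points with anchor $u$. Also $B(p)=0$. If $x_g=v$, then (c) gives $h_g^s(p)\geq\eps_g^3-\eps_g\eps_f^3>0$. Together with (a), this shows that $p$ cuts off $\{A,B\}$.

\smallskip
{\bf Case 3:} $A$ and $B$ have the same anchor $u$. They are not twins, so one of them is coarser than the other. Say $B=h_f^r$ is coarser than $A$, and put $v=y_f$. Take
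\[\alpha=J(A),\qquad\beta=\big(\eps_f^3,\ -2r\eps_f^2\big).\]
Then $Y_f^r(p)=-\eps_f^3$ and $Y_f^{-r}(p)=3\eps_f^3$. By part 3 of Lemma \ref{lm: one anchor},
\[B(p)\leq2\eps_f^6-\eps_f^5<0,\qquad h_f^{-r}(p)\geq3\eps_f^5-2\eps_f^6>0 .\]
As in Case 2, $A(p)\leq0$ and $p$ is positive at the remaining points with anchor $u$. Furthermore $p(v)>0$, and if $x_g=v$, then (c) gives $h_g^s(p)\geq\eps_g^3-2\eps_g\eps_f^2>0$. Together with (a), this shows that $p$ cuts off $\{A,B\}$, and part 2 follows.

\smallskip
For part 3, let $u=x_j$, $v=y_j$ and $\alpha=\beta=(0,0)$, so that $p=(t-u)^2(t-v)^2$. Then $p$ vanishes at $u$, $v$, $h_j^+$ and $h_j^-$. It is positive at all other points by (a)--(c) and Lemma \ref{lm: one anchor}, applied with $A=u$ and with $A=v$.
\end{proof}

It remains to exchange the diagonals of the $m$ quadrilaterals.

\begin{theorem}\label{thm: graphs}
Let $G$ be a graph with $N$ vertices and $m$ missing edges, and let $d\geq4$. Then for every
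\[n\geq 2m+\max\{0,\,d+1-N\},\]
the graph $G+K_n$ is the graph of a simplicial $d$-polytope. In particular, $G+K_n$ is $4$-polytopal for all sufficiently large $n$.
\end{theorem}
\begin{proof}
Replacing $G$ with $G+K_{n-2m}$, we may assume that $N\geq d+1$ and $n=2m$. Fix $\eps$ as in Proposition \ref{prop: degenerate}, and let $\A$ be the corresponding normalized configuration. By Lemma \ref{lm: cut off}, its points are distinct and exposed, and so is every pair other than the pairs $\{x_j,y_j\}$ and $\{h_j^+,h_j^-\}$.

The set $V$ affinely spans $\R^d$. Let $\omega$ be its barycenter, and let $b_j$ be the midpoint of the $j$-th pair of twins. For every $j$, translate both twins by $\eta(b_j-\omega)$, where $\eta>0$ is small. By part 1 of Lemma \ref{lm: stability}, the points and pairs just listed remain exposed.

Now fix $j$ and let $p=(t-x_j)^2(t-y_j)^2$. We have $b_j(p)=0$ by \eqref{eq: twins}, and $\omega(p)>0$ because $N\geq3$. Hence $p$ takes the value $-\eta\,\omega(p)<0$ at both translated twins of index $j$. It is still zero at $x_j$ and $y_j$. For small $\eta$ it is still positive at all other points, by part 3 of Proposition \ref{prop: degenerate}. Thus $p+\eta\,\omega(p)$ exposes the $j$-th pair of twins.

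Finally, $b_j\in\conv\{x_j,y_j\}$ by \eqref{eq: twins}, and $b_j$ is an interior point of the new convex hull by Lemma \ref{lm: push}. The theorem follows from part 3 of Lemma \ref{lm: stability}, with $k=1$ and $\Gamma=G+K_{2m}$.
\end{proof}

For $n\geq5$ the graph $G+K_n$ is not planar, so the dimension four cannot be lowered. We next show that the number of universal vertices cannot be reduced by much.

\begin{proposition}\label{prop: lower bound}
Fix $d\geq4$ and $0<\gamma<1$. There is a constant $c>0$ such that the following statements hold for all sufficiently large $N$.
\begin{enumerate}
\item If $N/c\leq m\leq N^{2-\gamma}$, then there is a graph $G$ with $N$ vertices and $m$ missing edges such that $G+K_n$ is not $d$-polytopal for any $n\leq cm$.
\item There is a graph $G$ with $N$ vertices such that $G+K_n$ is not $d$-polytopal for any $n\leq cN^2/\log N$.
\end{enumerate}
\end{proposition}
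\begin{proof}
Let $N\leq L\leq N^2/2$. A graph $G$ on $\{1,\dots,N\}$ is determined by the labeled graph $G+K_n$. By Theorem \ref{thm: counting}, the number of $G$ for which $G+K_n$ is $d$-polytopal for some $n\leq L$ is therefore at most
\[\sum_{\nu\leq2L}\nu^{C\nu}\leq(2L)^{2(C+1)L}\leq N^{4(C+1)L}.\]
For part 1 take $L=cm$. The number of graphs with $m$ missing edges is at least $\big(\binom N2/m\big)^m\geq N^{\gamma m/2}$, which is larger if $8c(C+1)<\gamma$. For part 2 take $L=cN^2/\log N$. The bound becomes $e^{4c(C+1)N^2}$, which is less than $2^{\binom N2}$ for small $c$.
\end{proof}

\section{From graphs to higher skeleta}
We now allow missing faces of any size. In place of two twins we attach $k+2$ points to each missing face. No $k$-face contains all of them, so a single scale suffices. The price is a larger dimension.

\begin{theorem}\label{thm: skeleta}
Let $k\geq1$, and let $\Delta$ be a simplicial complex with $N$ vertices and $m$ missing faces of dimension at most $k$. If
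\[d\geq2(k+1)(k+2)\qquad\text{and}\qquad n\geq(k+2)m+\max\{0,\,d+1-N\},\]
then $\skel_k(\Delta*\sigma^{n-1})$ is the $k$-skeleton of a simplicial $d$-polytope.
\end{theorem}
\begin{proof}
After taking the join of $\Delta$ with a simplex, we may assume that $N\geq d+1$ and $n=(k+2)m$. Identify the vertex set $V$ of $\Delta$ with a set of real numbers, and let $F_1,\dots,F_m$ be the missing faces of dimension at most $k$.

Let $\mathcal F$ be the space of functions of $(t,\theta)$ spanned by $t^i\cos(\ell\theta)$ and $t^i\sin(\ell\theta)$, where $i,\ell\geq0$ and $i+2\ell\leq2k+2$. There are $2k+3$ basis elements with $\ell=0$ and $2(k+1)^2$ with $\ell\geq1$. Hence $E(\mathcal F)$ has dimension $2(k+1)(k+2)$, and we regard it as an affine subspace of $\R^d$. For $1\leq j\leq m$ and $0\leq a\leq k+1$, put
\[\theta_{j,a}=\frac{2\pi}{k+2}\Big(a+\frac j{m+1}\Big).\]
These angles are distinct modulo $2\pi$. Define a configuration $\A$ in $E(\mathcal F)$ by
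\[u(p)=\frac1{2\pi}\int_0^{2\pi}p(u,\theta)\,d\theta\quad(u\in V),\qquad h_{j,a}(p)=\frac1{|F_j|}\sum_{x\in F_j}p(x,\theta_{j,a}).\]
A trigonometric polynomial of degree at most $k+1$ has the same mean over the circle as over $k+2$ equally spaced angles. Therefore $H_j=\{h_{j,0},\dots,h_{j,k+1}\}$ has the same barycenter as $F_j$.

Let $\Gamma$ be the complex of all $S\subseteq\A$ with $|S|\leq k+1$ and $S\cap V\in\Delta$. It is isomorphic to $\skel_k(\Delta*\sigma^{n-1})$. For $S\in\Gamma$, set
\[Q_S(t)=\prod_{u\in S\cap V}(t-u)^2,\qquad R_S(\theta)=\prod_{h_{j,a}\in S}\big(1-\cos(\theta-\theta_{j,a})\big),\qquad p_S=Q_SR_S .\]
Since $|S|\leq k+1$, we have $p_S\in\mathcal F$. For $u\in V$, the value $u(p_S)$ is $Q_S(u)$ times the mean of $R_S$, and this mean is positive. The value $h_{j,a}(p_S)$ is $R_S(\theta_{j,a})$ times the mean of $Q_S$ over $F_j$, and this mean is positive because $F_j\not\subseteq S$. So $p_S$ vanishes on $S$ and is positive on $\A\setminus S$; that is, $S$ is exposed. Moreover, for each $A\in S$, the function $p_{S\setminus\{A\}}$ vanishes on $S\setminus\{A\}$ but not at $A$. Hence $S$ is affinely independent.

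We now make two small perturbations in $\R^d$. First we move the points of $V$ so that they affinely span $\R^d$, and we translate each $H_j$ so that it still has the same barycenter $b_j$ as $F_j$. Then we translate each $H_j$ by $\eta(b_j-\omega)$, where $\omega$ is the barycenter of $V$ and $\eta>0$ is small. By part 1 of Lemma \ref{lm: stability}, the faces of $\Gamma$ remain affinely independent and exposed. By Lemma \ref{lm: push}, each $\conv(F_j)$ meets the interior of the convex hull. The sets $F_j$ are exactly the missing faces of $\Gamma$ of dimension at most $k$, so part 3 of Lemma \ref{lm: stability} completes the proof.
\end{proof}

\begin{remark}
Let $d(k)$ be the least $d$ such that, for every complex $\Delta$ and all large $n$, the complex $\skel_k(\Delta*\sigma^{n-1})$ is the $k$-skeleton of a $d$-polytope. By the van Kampen--Flores theorem (see \cite[Chapter 11]{G}), $\skel_k(\sigma^{2k+2})$ does not embed in the $2k$-sphere. Together with Theorem \ref{thm: skeleta}, this gives
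\[2k+2\leq d(k)\leq2(k+1)(k+2).\]
Theorem \ref{thm: graphs} says that the lower bound is attained for $k=1$. We do not know whether $d(2)=6$, or whether $d(k)$ grows linearly in $k$.
\end{remark}

\begin{remark}
By Theorem \ref{thm: graphs} and Proposition \ref{prop: lower bound}, the number of universal vertices needed to make every graph on $N$ vertices $4$-polytopal is at most $N(N-1)$ and at least $cN^2/\log N$, for large $N$. It would be interesting to know which of these bounds has the correct order.
\end{remark}

\end{document}
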